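\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}[Proposition]{Lemma}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\Re{\mathrm{Re}\,}
\def\ee{\mathbf{e}}
\def\zz{\mathbf{z}}
\def\HH{\mathcal{H}}
\title{Growth of lacunary series at typical points of the natural boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $f(z)=\sum_{k\ge0}e^{-zg(k)}$ with $g'\to\infty$, and let $V(x)=\int_0^\infty e^{-2xg(s)}ds$. Costin and Huang proved that $|f(x+i\cdot)|^2/V(x)$ tends weakly to $1$ as $x\to0^+$. This does not determine the typical size of $f$: for some convex $g$ the quotient tends to $0$ in measure.

For $g(k)=k^b$ and every real $b>1$, $b\ne2$, we prove that $|f|$ has exact order $\sqrt V$ outside a set of arbitrarily small measure. We find the shortest windows on which $|f|^2/V$ averages to $1$, and we show that its logarithmic mean along almost every horizontal ray is $1$.

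Along almost every ray, $|f(x+iy)|=x^{-1/(2b)+o(1)}$ outside a very thin set of $x$. No exceptional set is needed for almost all $b\in(1,10/9)\cup(10,\infty)$, nor for $b=n$ and $b=n/(n-1)$ with $n$ a large integer. For $b=2$ one is needed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A lacunary Dirichlet series
\begin{equation}\label{f}
f(z)=\sum_{k=0}^\infty e^{-zg(k)},\qquad z=x+iy,\quad x>0,
\end{equation}
has the imaginary axis as a natural boundary. A basic question is how large $f$ is near a typical point of that axis. Put
\[
V(x)=\int_0^\infty e^{-2xg(s)}ds .
\]
The main theorem of Costin and Huang \cite[Theorem 1(i)]{CH} assumes that $g(0)=0$, $g'>0$ and $g'\to\infty$. It states that
\begin{equation}\label{weak}
V(x)^{-1}|f(x+iy)|^2\,dy\to dy\quad\text{weakly as }x\to0^+ .
\end{equation}
This concerns averages over fixed intervals. It allows the mass of $|f|^2$ to sit on sets whose measure tends to zero, so it gives no lower bound for $|f|$ at typical points.

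We show that such concentration does occur for some convex $g$. We then prove that it does not occur for the principal family of \cite{CH}, namely $g(k)=k^b$. For this family we replace (\ref{weak}) by two-sided bounds in measure and by limit laws valid almost everywhere.

Precise information was available in two classical situations. Under Hadamard gaps there is the central limit theorem of Salem and Zygmund \cite{SZ}. For $b=2$, modularity gives a limit distribution \cite{JvH} and the almost everywhere maximal order \cite{FJK}. For integers $b\ge3$, the fourth moment over a period follows from Hooley's work \cite{Ho}. Chen, Kerr, Maynard and Shparlinski \cite{CKMS} showed that almost all Weyl sums have square root size for infinitely many lengths; see \cite{BCS} for upper bounds with more general frequencies. For real $b$, the estimate of Robert and Sargos \cite{RS} controls fourth moments with a loss of $x^{-\epsilon}$, which is too much to exclude concentration. Harrison \cite{Ha} counts exact additive relations among irrational powers, whereas we need to count approximate ones.

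The proofs have two parts. A count of near-solutions of $n_1^b+n_2^b=n_3^b+n_4^b$, combined with van der Corput duality when $b<2$, shows that $|f|^2/V$ already averages to $1$ on windows slightly longer than $x$. Analyticity then turns this into lower bounds at individual points.

\section{Results}

Throughout, $J$ is a compact interval not containing $0$, and $|E|$ is the Lebesgue measure of $E$. The letters $c,C$ denote positive constants which may change from line to line.

\subsection{What the general assumptions allow}

\begin{Proposition}\label{Pex}
For every $b>1$ there is a convex $g\in C^1[0,\infty)$ with $g(0)=0$, $g'>0$ and $g'(s)\sim bs^{b-1}$, such that
\[
\int_J|f(x+iy)|\,dy=O\big(\log^3(1/x)\big)\qquad(x\to0^+).
\]
Since $V(x)\asymp x^{-1/b}$, the quotient $|f|^2/V$ tends to $0$ in measure, although (\ref{weak}) holds.
\end{Proposition}

\subsection{Results for $g(k)=k^b$}
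Here $V(x)=\Gamma(1+1/b)(2x)^{-1/b}$.

\subsubsection{Exact order in measure}

\begin{Theorem}\label{T1}
Let $b>1$ be real, $b\ne2$.

(i) There are $c,C>0$ such that, for all $0<x\le1$ and $t\ge2$,
\begin{align*}
\big|\{y\in J:|f(x+iy)|>t\sqrt{V(x)}\}\big|&\le Ct^{-4},\\
\big|\{y\in J:|f(x+iy)|<e^{-t}\sqrt{V(x)}\}\big|&\le C\,\frac{\log^2t}{t}+Cx^c .
\end{align*}

(ii) Let $0<\ell=\ell(x)\to0$. Then
\[
\frac1{\ell\,V(x)}\int_y^{y+\ell}|f(x+iu)|^2du\to1\quad\text{in }L^2(J,dy)
\]
if and only if $\ell/x\to\infty$.

(iii) $\int_J|f(x+iy)|^4dy\sim2|J|\,V(x)^2$ as $x\to0^+$.
\end{Theorem}

For comparison with (ii), the mean value theorems that use only the gaps between frequencies \cite{MV} require $\ell/x^{1-1/b}\to\infty$.

\subsubsection{Growth along almost every ray}

\begin{Theorem}\label{T2}
Let $b>1$ be real, $b\ne2$. The following hold for almost every $y\in\RR$.

(i) We have
\[
\lim_{x\to0^+}\frac1{\log(1/x)}\int_x^1\frac{|f(u+iy)|^2}{V(u)}\,\frac{du}u=1 .
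\]

(ii) There is a set $E_y\subset(0,1)$ with $\int_{E_y\cap(x,1)}du/u=O\big((\log\log(1/x))^4\big)$ such that
\begin{equation}\label{radial}
\frac{\log|f(x+iy)|}{\log(1/x)}\to\frac1{2b}
\end{equation}
as $x\to0^+$ outside $E_y$.
\end{Theorem}

\subsubsection{Removing the exceptional set}

\begin{Theorem}\label{T3}
The limit (\ref{radial}) holds for almost every $y$, with no restriction on $x\to0^+$, in each of the following cases:

(i) for almost every $b\in(1,10/9)\cup(10,\infty)$;

(ii) for $b=n$ and $b=n/(n-1)$, where $n\ge7^{16}$ is an integer.
\end{Theorem}

The next fact is a consequence of classical results. It shows that some condition on $b$ is necessary.

\begin{Proposition}\label{Pb2}
If $b=2$, then for almost every $y$ there is a sequence $x_j\to0^+$ with $f(x_j+iy)\to1/2$.
\end{Proposition}

\subsection{The arithmetic input}
Call $(n_1,\dots,n_{2s})$ {\em trivial} if its last $s$ entries are a permutation of the first $s$. We say that an exponent $\beta$ has {\em property $\mathrm P_s$} if for each $A>1$ there is $c>0$ such that
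\begin{equation}\label{Ps}
|n_1^\beta+\dots+n_s^\beta-n_{s+1}^\beta-\dots-n_{2s}^\beta|<1
\end{equation}
has $O(N^{s-c})$ nontrivial integer solutions in $[N,AN]^{2s}$.

\begin{Proposition}\label{P2}
Every real $\beta>2$ has property $\mathrm P_2$, even with $N^{(\beta-2)/2}$ in place of $1$ in (\ref{Ps}).
\end{Proposition}

\begin{Proposition}\label{P4}
Almost every $\beta>10$ has property $\mathrm P_4$.
\end{Proposition}

\subsection{Notes}
\begin{enumerate}
\item We expect the conclusion of Theorem \ref{T3} for every $b>1$ other than $2$, but we have not proved this. The bound in Theorem \ref{T1}(i), taken at $t\approx\log(1/x)$, just fails to be summable over dyadic $x$. Our proof gives the conclusion whenever $\max(b,b/(b-1))$ has property $\mathrm P_4$.
\item Theorem \ref{T1}(iii) is the fourth moment of a complex Gaussian. We do not prove that $f/\sqrt V$ has a limit distribution.
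\end{enumerate}

\section{Proofs}

Propositions \ref{P2} and \ref{P4} are proved in \S\ref{Sar}, and the results we quote are stated in \S\ref{App}. Since $f(\bar z)=\overline{f(z)}$, we assume $J\subset(0,\infty)$. We write $J'$ for a slightly larger compact interval in $(0,\infty)$. Until \S\ref{Sex}, we fix $b>1$, $b\neq2$, and put
\[
d=\frac b{b-1},\qquad\beta=\max(b,d)>2,\qquad N=x^{-1/b}.
\]

\subsection{Moments of smooth sums}
For $\psi\in C_c^\infty(0,\infty)$ and $N\ge1$ let
\[
S_N(\psi;y)=N^{-1/2}\sum_k\psi(k/N)e^{-iyk^b},\qquad\psi_s(t)=\psi(t)e^{-ist^b}.
\]
Thus $S_N(\psi;y+xs)=S_N(\psi_s;y)$. We write $\|\psi\|$ for the $C^r$ norm, with $r=r(b)$ large, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|_2$ for the inner product and norm of $L^2(0,\infty)$. Constants may depend on $b$, on $J$, and on a compact set containing the supports of the test functions.

\begin{Lemma}\label{Ldual}
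Uniformly for $y\in J$,
\begin{equation}\label{dual}
S_N(\psi;y)=\frac{\omega}{\sqrt{\lambda M}}\sum_m\psi^*\Big(\frac m{\lambda M}\Big)e^{i\vartheta m^\beta}+O(\|\psi\|/N).
\end{equation}
If $b>2$, then $\omega=\lambda=1$, $M=N$, $\vartheta=-y$ and $\psi^*=\psi$. If $b<2$, then
\begin{gather*}
\omega=e^{-i\pi/4},\qquad\lambda=\frac{by}{2\pi},\qquad M=N^{b-1},\qquad\vartheta=\frac{2\pi\lambda^{1-d}}d,\\
\psi^*(u)=\psi(u^{d-1})\sqrt{(d-1)u^{d-2}} .
\end{gather*}
In both cases $\vartheta'(y)\ne0$, the map $\psi\mapsto\psi^*$ preserves inner products, and $(\psi_s)^*(u)=\psi^*(u)e^{-isu^\beta}$.
\end{Lemma}

\begin{proof}
Only $b<2$ needs an argument, which is van der Corput's transformation. By Poisson summation,
\[
S_N(\psi;y)=N^{1/2}\sum_{m\in\ZZ}\int\psi(t)e^{-2\pi iN(\lambda Mt^b/b-mt)}dt .
\]
Outside a range $cM\le m\le CM$, two integrations by parts bound the integral by $O(\|\psi\|N^{-2}(M+|m|)^{-2})$. Inside this range, the phase has the nondegenerate stationary point $t=(m/\lambda M)^{d-1}$. Stationary phase gives the $m$th term of (\ref{dual}) with error $O(\|\psi\|N^{1/2}(NM)^{-3/2})$. Summing the errors proves (\ref{dual}). The remaining claims follow from the formulas.
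\end{proof}

\begin{Lemma}\label{Lwick}
Let $\chi\in C_c^\infty(0,\infty)$, let $\varphi_1,\dots,\varphi_4$ be test functions with $\|\varphi_i\|\le1$, and put $Z_i=S_N(\varphi_i;y)$. Then
\begin{align*}
\int\chi Z_1\overline{Z_2}\,dy&=\langle\varphi_1,\varphi_2\rangle\int\chi+O(N^{-c}),\\
\int\chi Z_1Z_2\overline{Z_3Z_4}\,dy&=\big(\langle\varphi_1,\varphi_3\rangle\langle\varphi_2,\varphi_4\rangle+\langle\varphi_1,\varphi_4\rangle\langle\varphi_2,\varphi_3\rangle\big)\int\chi+O(N^{-c}).
\end{align*}
In particular $\|S_N(\psi;\cdot)\|_{L^4(J)}\ll\|\psi\|$ for all $N\ge1$.
\end{Lemma}

\begin{proof}
Replace each $Z_i$ by the main term of (\ref{dual}) and expand the fourfold product. There are $O(M^4)$ terms. Each has amplitude $O(M^{-2})$ in $C^r$ as a function of $y$, and phase $\vartheta(y)\Delta$, where $\Delta=m_1^\beta+m_2^\beta-m_3^\beta-m_4^\beta$.

The terms with $|\Delta|\ge cM^{(\beta-2)/2}$ contribute $O(1/M)$, by $r$ integrations by parts. The other nontrivial terms contribute $O(M^{-c})$, by Proposition \ref{P2}. The trivial terms are Riemann sums, and give the main term up to $O(1/M)$. H\"older's inequality now accounts for the error in (\ref{dual}).

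The second moment is treated in the same way, since $|m_1^\beta-m_2^\beta|\gg M^{\beta-1}$ when $m_1\ne m_2$.
\end{proof}

Fix $\kappa\in C_c^\infty(0,1)$ with $\kappa\ge0$ and $\int\kappa=1$. For $K\ge1$ let
\[
X_{N,K}(y)=\int\kappa(u)\,|S_N(\psi_{Ku};y)|^2du-\|\psi\|_2^2 .
\]

\begin{Lemma}\label{LX}
(i) $\int_J|X_{N,K}|^2dy\ll(K^{-1}+K^CN^{-c})\|\psi\|^4$.

(ii) If $\beta$ has property $\mathrm P_4$, then $\int_J|X_{N,K}|^4dy\ll(K^{-2}+K^CN^{-c})\|\psi\|^8$.
\end{Lemma}

\begin{proof}
Let $\|\psi\|=1$, so that $\|\psi_s\|\ll(1+|s|)^r$.

(i) Take a smooth $\chi\ge\mathbf 1_J$. By Lemma \ref{Lwick},
\[
\int\chi|X_{N,K}|^2=\int\chi\cdot\iint\kappa(u)\kappa(u')|\langle\psi_{Ku},\psi_{Ku'}\rangle|^2du\,du'+O(K^CN^{-c}).
\]
Integration by parts gives $\langle\psi_s,\psi_{s'}\rangle\ll(1+|s-s'|)^{-1}$, and (i) follows.

(ii) Insert (\ref{dual}), whose main term is $O(N^{1/2})$. The diagonal terms cancel $\|\psi\|_2^2$ up to $O(1/M)$. Hence $X_{N,K}=R(\lambda,\vartheta)+O(K^CN^{-c})$, where
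\begin{gather*}
R(\lambda,\vartheta)=\sum_{m\ne m'}a_\lambda(m,m')e^{i\vartheta(m^\beta-m'^\beta)},\\
a_\lambda(m,m')=\frac{\psi^*(v)\overline{\psi^*(v')}}{\lambda M}\,\hat\kappa\big(K(v^\beta-v'^\beta)\big),\qquad(v,v')=\frac{(m,m')}{\lambda M},
\end{gather*}
and $\hat\kappa(s)=\int\kappa(u)e^{-isu}du$. Both $a_\lambda$ and $\partial_\lambda a_\lambda$ are supported on $m,m'\asymp M$. They are bounded by $a(m,m')=CM^{-1}(1+K|m-m'|/M)^{-1}$. Put $a(m,m)=0$. The matrix $a$ then has Hilbert--Schmidt norm $O(K^{-1/2})$.

Regard $\lambda$ and $\vartheta$ as independent variables in compact intervals. Since
\[
\sup_\lambda|R|^4\ll\int(|R|^4+|\partial_\lambda R|^4)\,d\lambda,
\]
it suffices to bound the $\vartheta$-integrals of $|R|^4$ and $|\partial_\lambda R|^4$ for fixed $\lambda$. Majorize the indicator of the $\vartheta$-interval by a nonnegative integrable function with Fourier transform supported in $(-1,1)$, and expand. Only solutions of (\ref{Ps}) with $s=4$ remain.

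The nontrivial solutions contribute $O(M^{-4}M^{4-c})$. The trivial ones contribute at most
\[
\sum_{\pi\in S_4}\ \sum_{m_1,\dots,m_4}\ \prod_{i=1}^4a(m_i,m_{\pi(i)}).
\]
The inner sum is the product of $\mathrm{tr}\,a^l$ over the cycle lengths $l$ of $\pi$. We have $\mathrm{tr}\,a=0$, and $\mathrm{tr}\,a^l\ll K^{-l/2}$ for $l\ge2$. So this contribution is $O(K^{-2})$.
\end{proof}

\subsection{From smooth sums to $f$}
For $\Re w>0$ let $W(w;y)=N^{-1/2}f(xw+iy)$. Choose $\chi_0\in C_c^\infty(1/2,2)$, $\chi_0\geq 0$, with $\sum_{j\in\ZZ}\chi_0(2^{-j}t)=1$ for $t>0$. Put $\psi^{j,w}(t)=\chi_0(t)e^{-w2^{jb}t^b}$. Then
\begin{equation}\label{dyad}
W(w;y)=\sum_{j:\,2^jN\ge1}2^{j/2}S_{2^jN}(\psi^{j,w};y)+O(N^{-1/2}),
\end{equation}
because the omitted part involves only $k=0$ and $k=1$. We have
\[
\|\psi^{j,w}\|\ll(1+|w|2^{jb})^r\exp(-2^{(j-1)b}\,\Re w).
\]
So Lemma \ref{Lwick} and Minkowski's inequality give
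\begin{equation}\label{L4}
\|W(w;\cdot)\|_{L^4(J)}\ll(|w|+1/\Re w)^C\qquad(0<x\le1).
\end{equation}

The next lemma converts mean square information into a pointwise lower bound.

\begin{Lemma}\label{Lsmall}
Let $q=1$, or let $q=2$ and assume that $\beta$ has property $\mathrm P_4$. There are $K_0,c,C$ such that for $K_0\le K\le x^{-c}$ the set
\[
E=\Big\{y\in J:\min_{x\le x'\le1.01x}|f(x'+iy)|<N^{1/2}e^{-CK\log^2K}\Big\}
\]
has measure $O(K^{-q})$.
\end{Lemma}

\begin{proof}
Fix $\psi$ with $\|\psi\|_2=1$, and let $N'=K^{1/b}N$. Put $\zeta=(w-1)/(w+1)$. For suitable constants $r_1,C_1$, the following hold for all $y\in J'$ outside a set of measure $O(K^{-q})$:
\begin{enumerate}
\item[(a)] $|S_{N'}(\psi_{s_0};y)|\ge1/2$ for some $s_0\in[0,K]$;
\item[(b)] $\int_{|s|>2K}|s|^{-r_1}|W((1+is)/K;y)|\,ds\le1$;
\item[(c)] $|W(w;y)|\le K^{C_1}$ whenever $|\zeta|\le1-1/(8K)$.
\end{enumerate}
Indeed, if (a) fails then $X_{N',K}\le-3/4$, and Lemma \ref{LX} applies. Item (b) follows from (\ref{L4}) and Markov's inequality. So does (c): in that disc $\Re w\ge1/(16K)$ and $|w|\le16K$, and $|W(w;y)|$ is at most the mean of $|W|$ over the disc of radius $1/(32K)$ about $w$.

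Fix such a $y$. Fourier inversion, applied to $u\mapsto e^u\psi(u^{1/b})$ extended by zero to $u\le0$, gives a Schwartz function $\varrho$ with $\psi(t)=\int\varrho(s)e^{-(1+is)t^b}ds$ for $t\ge0$. Therefore
\[
S_{N'}(\psi_{s_0};y)=K^{-1/(2b)}\int\varrho(s-s_0)\,W\big((1+is)/K;y\big)\,ds .
\]
If $K_0$ is large, (a) and (b) force $|W(w_0;y)|\ge1$ at some $w_0=(1+is)/K$ with $|s|\le2K$. Since $1-|\zeta|^2=4\Re w/|w+1|^2$, this point has $|\zeta|\le1-1/(4K)$.

Apply the three circles theorem with radii $1/100$, $1-1/(4K)$ and $1-1/(8K)$. With (c), it gives a point $\zeta_1$ with $|\zeta_1|\le1/100$ at which $|W|\ge e^{-CK\log K}$. Now apply Cartan's estimate (A1) at $\zeta_1$, with $R=1/10$ and $\eta=K^{-2}$. It gives $|W|\ge e^{-CK\log^2K}$ for $|\zeta|\le0.09$, outside discs of total radius $O(K^{-2})$.

Hence this bound holds on the whole segment $w\in[1,1.01]+is$, for all $s\in[0,0.01]$ outside a set of measure $O(K^{-2})$. For these $s$ we have $y+xs\notin E$. By Fubini's theorem,
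\[
0.01\,|E|=\int_{J'}\big|\{s\in[0,0.01]:y+xs\in E\}\big|\,dy\ll K^{-q}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
(i) Recall that $V(x)=V(1)N$. The first bound follows from (\ref{L4}) with $w=1$. For large $t\le x^{-c}$, the second follows from Lemma \ref{Lsmall} with $q=1$ and $K=c't/\log^2t$, where $c'$ is small. For $t>x^{-c}$ it follows by monotonicity, and for bounded $t$ it is trivial.

(ii) and (iii) The terms of (\ref{dyad}) with $|j|>j_0$ have a sum which is small in $L^4(J')$ when $j_0$ is large, uniformly in $x$ and locally uniformly in $w$. The other terms add up to a single sum $S_N(\psi;y)$. So, as $x\to0^+$, the formulas of Lemma \ref{Lwick} hold for $Z_i=W(w_i;y)$ with error $o(1)$, locally uniformly in the $w_i$. The inner products become
\[
\int_0^\infty e^{-(w+\bar w')t^b}dt=V(1)\Big(\frac2{w+\bar w'}\Big)^{1/b}.
\]
We may take $\chi=\mathbf 1_J$: approximate it by a smooth function, and bound the error by H\"older's inequality and the same formulas for a smooth majorant of the difference. Taking all $w_i=1$ gives (iii).

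Let $Y_K(y)$ be the average in (ii) with $\ell=Kx$. The same formulas give, uniformly for bounded $K$,
\[
\int_J|Y_K-1|^2dy\to|J|\,v(K),\qquad v(K)=\int_0^1\!\!\int_0^1\Big(1+\frac{K^2(u-u')^2}4\Big)^{-1/b}du\,du' .
\]
The function $v$ is bounded below on bounded sets. Thus convergence in (ii) fails if $\ell/x$ is bounded along a sequence.

Suppose that $\ell/x\to\infty$. Fix $K$ and let $m=\lfloor\ell/(Kx)\rfloor$. The average in (ii) lies between $(Kx/\ell)\sum_{0\le i<m}Y_K(y+iKx)$ and the same sum over $0\le i\le m$. By Minkowski's inequality, its distance to $1$ in $L^2(J)$ is at most $(|J'|v(K))^{1/2}+o(1)$. Since $v(K)\to0$ as $K\to\infty$, (ii) follows.\qed

\subsection{Proof of Theorem \ref{T2}}
(i) We first treat a test function $\psi$. Let $D_N=|S_N(\psi;\cdot)|^2-\|\psi\|_2^2$, and take $\chi\in C_c^\infty(0,\infty)$ with $\chi\ge\mathbf 1_J$. We claim that
\begin{equation}\label{cov}
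\int\chi D_ND_{N'}\,dy\ll(N'/N)^c\|\psi\|^4\qquad(1\le N'\le N).
\end{equation}
Let $\|\psi\|=1$ and $H=(N/N')^b$. By Lemma \ref{Lwick} we may assume that $H$ is large. Let $1\le K\le H^{1/2}$. For $0\le s\le K$ we have $xs\le K/H$ and $S_{N'}(\psi;y+xs)=S_{N'}(\psi_{s/H};y)$. So translation by $xs$ changes $\chi D_{N'}$ by $O(K/H)$ in $L^2$. Substituting $y+xKu$ for $y$ and averaging against $\kappa(u)\,du$, we obtain
\[
\int\chi D_ND_{N'}=\int\chi X_{N,K}D_{N'}+O(K/H)\ll K^{-1/2}+K^CN^{-c}+K/H .
\]
As $N\ge H^{1/b}$, taking $K$ to be a small power of $H$ proves (\ref{cov}).

Put $A_T(\psi)=T^{-1}\int_0^T|S_{e^\tau}(\psi;y)|^2d\tau$ and $A^*(\psi)=\sup_{T\ge1}A_T(\psi)$. By (\ref{cov}),
\[
\big\|A_T(\psi)-\|\psi\|_2^2\big\|_{L^2(J)}\ll T^{-1/2}\|\psi\|^2 .
\]
The function $TA_T$ increases with $T$. Using the values $T=m^2$ we get $A_T(\psi)\to\|\psi\|_2^2$ almost everywhere. Using the values $T=2^m$ we get $\|A^*(\psi)\|_{L^2(J)}\ll\|\psi\|^2$.

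Now take $w=1$ and $N=e^\tau$ in (\ref{dyad}). For $T\ge1$, the root mean square of the $j$th term over $\tau\in[0,T]$ is at most
\[
2^{j/2}\big((1+|j|)A^*(\psi^{j,1})\big)^{1/2}.
\]
These quantities have summable $L^4(J)$ norms, so they are summable for almost every $y$. For $N\ge2^{j_0}$, the terms with $|j|\le j_0$ add up to $S_N(\psi;y)$ with $\psi=e^{-t^b}\sum_{|j|\le j_0}\chi_0(2^{-j}t)$. Let $T\to\infty$ and then $j_0\to\infty$. The mean of $|W(1;y)|^2$ over $\tau\in[0,T]$ tends to $\int_0^\infty e^{-2t^b}dt=V(1)$, which is (i).

(ii) Let $x_j=1.01^{-j}$ and $I_j=[x_j,1.01x_j]$. By (\ref{L4}) and the mean value property, $\sup_{1\le w\le1.01}|W(w;\cdot)|$ is bounded in $L^4(J)$. By the Borel--Cantelli lemma, for almost every $y$ and all large $j$,
\begin{equation}\label{upper}
\max_{x\in I_j}|f(x+iy)|\le j\,x_j^{-1/(2b)} .
\end{equation}
For large $j$, let $E_j$ be the set of Lemma \ref{Lsmall} with $x=x_j$, $q=1$ and $K=j/\log^{5/2}j$. Then $\sum_j|E_j|/\log^4j<\infty$. So almost every $y$ lies in only $O(\log^4n)$ of the sets $E_j$ with $j\le n$. Let $E_y$ be the union of the corresponding intervals $I_j$. Since $K\log^2K=o(j)$, (\ref{radial}) holds outside $E_y$.\qed

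\subsection{Proof of Theorem \ref{T3}}
In case (i), $\beta$ has property $\mathrm P_4$ by Proposition \ref{P4}, since $b\mapsto d$ is a diffeomorphism from $(1,10/9)$ onto $(10,\infty)$. In case (ii), $\beta=n$ has property $\mathrm P_4$ by the theorem of Salberger and Wooley (A5).

Let $E_j$ be the set of Lemma \ref{Lsmall} with $x=x_j$, $q=2$ and $K=j^{2/3}$. Then $\sum|E_j|<\infty$, so almost every $y$ lies in only finitely many $E_j$. Together with (\ref{upper}), this gives (\ref{radial}).\qed

\subsection{Proof of Proposition \ref{Pex}}\label{Sex}
Let $N_j=\lfloor e^{\sqrt j}\rfloor$ for $j\ge j_0$, where $j_0$ is so large that $N_{j+1}-N_j\ge2$. Put $g'=d_j:=bN_j^{b-1}$ on $[N_j,N_{j+1}-1]$. Interpolate $g'$ linearly between these intervals, make it constant on $[0,N_{j_0}]$, and set $g(0)=0$. Then $g$ is convex and $g'(s)\sim bs^{b-1}$.

The terms of (\ref{f}) with $N_j\le k<N_{j+1}$ form a geometric progression. Their sum has modulus at most
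\[
e^{-xg(N_j)}\min\big(N_{j+1},\,2/|\sin(d_jy/2)|\big).
\]
Its integral over $J$ is $O(\sqrt j\,\exp(-cxe^{b\sqrt j}))$. Summing over $j$ gives $O(\log^3(1/x))$.\qed

\subsection{Proof of Proposition \ref{Pb2}}
We have $2f(z)-1=\sum_{k\in\ZZ}e^{-zk^2}$. Apply (A6) to $y/(2\pi)$. For almost every $y$ there are odd $p,q$, with $q$ arbitrarily large, such that
\[
y=\frac{\pi p}q+\eta,\qquad0<|\eta|\ll\frac1{q^2\log q\,\log\log q}.
\]
The sequence $e^{-i\pi pk^2/q}$ changes sign under $k\mapsto k+q$, so it has period $2q$ and mean zero. Take $x=|\eta|$, $w=x+i\eta$ and $Y=1/(q^2x)$. Poisson summation modulo $2q$ gives
\[
|2f(x+iy)-1|\le\Big|\frac\pi w\Big|^{1/2}\sum_{m\ne0}\Big|e^{-\pi^2m^2/(4q^2w)}\Big|\ll qY^{1/2}e^{-\pi^2Y/8}.
\]
This tends to $0$, since $Y/\log q\to\infty$.\qed

\section{Proof of Propositions \ref{P2} and \ref{P4}}\label{Sar}

For Proposition \ref{P2}, we show that the directions of the solutions occupy a small part of a surface. We then treat separately the solutions lying in a rational plane with many integer points. Several ingredients are borrowed. Quantitative non-divergence is applied to rational points near manifolds in \cite{BY}, the passage to monomials comes from the determinant method \cite{BP}, and the highest weight argument is of the kind used in \cite{Sh}. The rational planes play the role of the quasinull subspaces of \cite{EMM}.

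\subsection{The cone}
Fix $\beta>2$ and $A>1$, and let $N$ be large. With $\sigma=(1,1,-1,-1)$, put
\[
G(u)=\frac{N^{2-\beta}}\beta\sum_{i=1}^4\sigma_iu_i^\beta,\qquad\delta=N^{-\min(1,(\beta-2)/2)},\qquad\HH=\{v\in\RR^4:v_1=0\}.
\]
A {\em solution} will mean a primitive nontrivial $n\in\ZZ^4\cap[N,AN]^4$ with $|G(n)|\le\delta$. It suffices to show that there are $O(N^{2-c})$ solutions, for some $0<c<1$. Indeed, a quadruple counted in Proposition \ref{P2} with greatest common divisor $k$ is $k$ times a primitive quadruple counted at scale $N/k$, and $\sum_k(N/k)^{2-c}\ll N^{2-c}$.

Call $u\in\RR^4$ a {\em near point} if all $u_i\asymp N$ and $G(u)=O(1)$. By the bound of Robert and Sargos (A2),
\begin{equation}\label{near}
\text{there are }O(N^{2+\epsilon})\text{ integer near points.}
\end{equation}
Where $u_i\asymp N$, the first partial derivatives of $G$ have size $\asymp N$, the second are $O(1)$, and the third are $O(1/N)$.

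On the cone $G=0$, the Hessian $G''(u)$ has signature $(2,2)$. The vector $u$ is isotropic for it, and $G''(u)u=(\beta-1)\nabla G(u)$. So $G''(u)$ has signature $(1,1)$ on any complement of $u$ in the tangent space. By compactness, at every near point,
\begin{equation}\label{curv}
\det\big(G''(u)\text{ restricted to }\HH\cap\nabla G(u)^\perp\big)\le-c .
\end{equation}

Let $\mathcal T$ be the union of the planes $\{u_1=u_3,u_2=u_4\}$ and $\{u_1=u_4,u_2=u_3\}$. Define
\[
p_k(u,v)=N^{2-\beta}\sum_i\sigma_iu_i^\beta(v_i/u_i)^k,\qquad P(u,v)=\max_{0\le k\le3}|p_k(u,v)| .
\]

\begin{Lemma}\label{Lline}
Let $u_i\asymp N$ and $P=P(u,v)$.

(i) Let $|v|\le cN$, with $c$ small, and $h(t)=G(u+tv)$. Then $h,h'\ll P$ on $[-1,1]$. If $P>0$ and $\eta>0$, the set $\{|t|\le1:|h(t)|\le\eta P\}$ is covered by three intervals of length $O(\eta^{1/3})$.

(ii) If $v\in\HH$ and $|v|=N$, then $P\gg N\,\mathrm{dist}(u,\mathcal T)$.
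\end{Lemma}

\begin{proof}
Put $w_i=v_i/u_i$.

(i) We have $\beta h(t)=\sum_k\binom\beta kp_kt^k$. The $p_k$ satisfy the linear recurrence with characteristic polynomial $\prod(X-w_i)$. If $|w_i|\le\epsilon_0$, with $\epsilon_0$ small, this gives $|p_k|\le(15\epsilon_0)^{\lfloor k/4\rfloor}P$. So $h$ differs from its cubic Taylor polynomial by $O(\epsilon_0P)$ in $C^4[-1,1]$. That polynomial has norm $\asymp P$, since $\beta\ne0,1,2$. This proves the first claim, and shows that $\sup|h|\gg P$.

Suppose that $|h|\le\eta P$ at four points which are pairwise at least $\rho$ apart. Lagrange interpolation with remainder gives $\sup|h|\ll(\eta\rho^{-3}+\epsilon_0)P$. Hence $\rho\ll\eta^{1/3}$, and the second claim follows.

(ii) Here $w_1=0$ and $\max|w_i|\asymp1$. So the $w_i$ split into two nonempty groups at distance $\gg1$. By B\'ezout's identity, some polynomial of degree at most $3$ with bounded coefficients equals $1$ on one group and $0$ on the other. Hence $\sum\sigma_iu_i^\beta\ll N^{\beta-2}P$, where the sum is over either group.

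If $\sigma$ is constant on one of the groups, then $P\gg N^2$. Otherwise each group is a pair $\{i,j\}$ with $\sigma_i=-\sigma_j$, and $N|u_i-u_j|\ll P$ for both pairs.
\end{proof}

We note a consequence: {\em no nonzero quadratic form vanishes on an open part of the cone.} Otherwise, by (\ref{curv}), its section by $u_1=N$ would contain an open part of a ruled quadric. It would then contain a segment $u+tv$ with $u\notin\mathcal T$. All the $p_k(u,v)$ with $k\le3$ would vanish, contrary to (ii). The same argument applies to the cone with exponent $\beta'=\beta/(\beta-1)$, since it used only that the exponent is greater than $1$ and different from $2$.

\subsection{The directions of solutions are rare}
Let $\xi(u)=(u_2,u_3)/u_1$. The cone is given by $u_4/u_1=\phi(\xi(u))$, where $\phi(\xi)=(1+\xi_1^\beta-\xi_2^\beta)^{1/\beta}$. For solutions $n$, the points $\xi(n)$ lie in a fixed compact subset of the domain of $\phi$. By (\ref{curv}), $\phi''$ is nondegenerate.

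\begin{Lemma}\label{Lrare}
There is $\alpha>0$ such that the discs $|\xi-\xi(n)|\le1/N$, taken over all solutions $n$, have a union of measure $O(\delta^\alpha)$.
\end{Lemma}

\begin{proof}
Write vectors as $v=(v_1,v',v_4)$ with $v'\in\RR^2$. Define $a_N=\mathrm{diag}(N^{-1},1,1,N)$ and
\begin{gather*}
U_\xi u=\big(u_1,\ v',\ u_4-u_1\phi(\xi)-\nabla\phi(\xi)\cdot v'\big),\quad\text{where }v'=(u_2,u_3)-u_1\xi,\\
Q_\xi(v)=v_1v_4-\tfrac12\phi''(\xi)[v',v'] .
\end{gather*}
Let $n$ be a solution, $|\xi-\xi(n)|\le1/N$ and $v=a_NU_\xi n$. Taylor's formula gives $|v|\ll1$ and
\[
Q_\xi(v)=n_1\big(n_4-n_1\phi(\xi(n))\big)+O(1/N)\ll\delta .
\]

Let $SL_4(\RR)$ act on the ten-dimensional space $\mathcal V$ of symmetric matrices by $B\mapsto gBg^T$. Regard $Q_\xi$ as the linear functional on $\mathcal V$ with $Q_\xi(vv^T)=Q_\xi(v)$. Let $B_0=e_1e_4^T+e_4e_1^T$, so that $Q_\xi(B_0)=1$. Put $\tau=\delta^{1/10}$. Let $D_\xi$ multiply $\ker Q_\xi$ by $\tau$ and $B_0$ by $\tau^{-9}$, and set
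\[
\mathbf h(\xi)=D_\xi a_NU_\xi\in SL(\mathcal V).
\]
For $n$ and $\xi$ as above, $\mathbf h(\xi)$ maps the integer matrix $nn^T$ to a vector of length $O(\tau)$.

All minors of $\mathbf h$ lie in a fixed finite-dimensional space of analytic functions. So the lemma follows from the theorem of Kleinbock and Margulis (A3), applied to finitely many balls $\mathcal B$, once we show that
\[
\sup_{\xi\in\mathcal B}\|\mathbf h(\xi)w\|\gg1
\]
for all nonzero decomposable integer $w\in\bigwedge^r\mathcal V$. This is clear for $r=10$, so let $1\le r\le9$.

Say that a vector has weight $k$ if $a_T$ multiplies it by $T^k$. We claim that for every nonzero decomposable real $w$, the part of $U_\xi w$ of positive weight does not vanish identically on $\mathcal B$. By compactness of the Grassmannian, its supremum is then $\gg\|w\|$. Since $\|D_\xi^{-1}\|\ll1/\tau$, this gives $\sup_{\mathcal B}\|\mathbf h(\xi)w\|\gg\tau^9N\ge1$ for integer $w$, as required.

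Suppose that the claim fails. For $s\in\RR^2$, differentiation gives
\[
\partial_sU_\xi=X_sU_\xi,\qquad X_sv=-\big(0,\ v_1s,\ \phi''(\xi)[s,v']\big).
\]
The operator $X_s$ lies in $\mathfrak{so}(Q_\xi)$ and raises weights by one. Let $k\le0$ be the largest weight that occurs in $U_\xi w$ for some $\xi\in\mathcal B$. Fix such a $\xi$, and let $w_k\ne0$ be that component. The weight $k+1$ part of $\partial_s(U_\xi w)$ vanishes, so $X_sw_k=0$ for all $s$.

When $\phi''(\xi)[s,s]\ne0$, the element $X_s$ belongs to an $\mathfrak{sl}_2$-triple in $\mathfrak{so}(Q_\xi)$ with neutral element $\mathrm{diag}(-2,0,0,2)$. These triples generate $\mathfrak{so}(Q_\xi)$. A highest weight is nonnegative, so $k=0$ and $w_0$ is $\mathfrak{so}(Q_\xi)$-invariant. Moreover $w_0=\lim_{T\to\infty}a_TU_\xi w$ is decomposable, so it represents an invariant subspace of $\mathcal V$. As $\mathcal V$ is the sum of irreducible modules of dimensions $1$ and $9$, we have $r=1$ or $r=9$.

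If $r=9$, then $w$ represents the kernel of a nonzero quadratic form $Q$. The weight $2$ part of $U_\xi w$ is a nonzero multiple of $Q(1,\xi,\phi(\xi))$. So $Q$ vanishes on an open part of the cone.

If $r=1$, then $w$ is a symmetric matrix, and the weight $2$ part of $U_\xi w$ is $lwl^T$, where $l$ is the last row of $U_\xi$. This row is proportional to $(\sigma_iu_i^{\beta-1})_i$ with $u=(1,\xi,\phi(\xi))$. So a nonzero quadratic form vanishes on an open part of the cone with exponent $\beta'$.

Both cases were excluded above, and the claim follows.
\end{proof}

\subsection{Crowded solutions}
For a near point $u$, give $\HH$ the norm
\[
|v|_u=|v|+|\nabla G(u)\cdot v| .
\]
Its unit ball has volume $\asymp1/N$. For a primitive integer near point $n$, let $\Lambda_n$ be the projection of $\ZZ^4$ to $\HH$ along $n$. This is a lattice of covolume $1/n_1$. Let $\mu(n)$ be the $|\cdot|_n$-length of its shortest nonzero vector. Put $R=\delta^{-\alpha/4}$, and call a solution {\em crowded} if $\mu(n)\le1/R$.

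\begin{Lemma}\label{Lcrowd}
There are $O\big((R^{-1}+\delta^{1/3})N^{2+\epsilon}\big)$ crowded solutions.
\end{Lemma}

\begin{proof}
We assign to each crowded solution a plane in which solutions are a small fraction of the near points. We then bound the overlap of these planes.

{\em Step 1: the plane.} Let $n$ be crowded and $\mu=\mu(n)$. Let $\zz$ be a shortest vector of $\Lambda_n$, and let $\Pi$ be the rational plane spanned by $n$ and $\zz$. Write $\zz=\gamma\ee$, where $\gamma>0$ and $\max_{1\le k\le3}|p_k(n,\ee)|=1$. This is possible by Lemma \ref{Lline}(ii), since $\mathrm{dist}(n,\mathcal T)\gg1$. With $L=|\ee|$ we have
\begin{equation}\label{Lgam}
L\ll N^{2/3},\qquad\gamma\ll\mu\le1/R,\qquad L\le1/\gamma .
\end{equation}
The first bound comes from the same lemma, the second from $p_k(n,\zz/\mu)\ll1$, and the third from $|\zz|\le1$.

In the coordinates given by $(n,\ee)$, the lattice $\Pi\cap\ZZ^4$ has a basis $(1,0)$, $(\theta,\gamma)$ with $|\theta|\le1/2$. By (A7), for any interval $I$,
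\begin{equation}\label{prim}
\#\{\text{primitive }s(n+t\ee):0<s\le C,\ t\in I\}\ll1+|I|/\gamma .
\end{equation}
Also by (A7), the rectangle $[-2,2]\times[-2c_1,2c_1]$ contains $\gg c_1/\gamma$ primitive points, and only $O(1+c_1^2/\gamma)$ of them lie in $[-2c_1,2c_1]^2$. Fixing a small $c_1$, we find $\gg1/\gamma$ primitive points
\begin{equation}\label{pts}
n'=s(n+t\ee),\qquad2c_1\le s\le2,\quad|t|\le1 .
\end{equation}
They are near points, by Lemma \ref{Lline}(i).

{\em Step 2: isolation.} Let $n'$ be a primitive near point of a rational plane $\Pi$, and let $\zz'$ generate $\Lambda_{n'}\cap\Pi$. Say that $\Pi$ is {\em isolated at $n'$} if every vector of $\Lambda_{n'}\setminus\Pi$ is at $|\cdot|_{n'}$-distance at least $c_2|\zz'|_{n'}$ from the line $\RR\zz'$. Here $c_2$ is a small constant.

If two planes are isolated at $n'$, apply the definition to the one with the longer generator. It shows that the two normalized generators are $c_2$-separated. Hence {\em only $O(1)$ planes are isolated at a given point.}

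We claim that the plane of Step 1 is isolated at $\gg1/\gamma$ of the points (\ref{pts}). At such a point $\zz'=\pm\zz/s$. The lattice $\Lambda_{n'}/\ZZ\zz'$ does not depend on $n'$: it is the image $\Lambda'$ of $\ZZ^4$ in $\RR^4/\Pi$, which we identify with $\HH\cap\ee^\perp$. Since $\zz$ is shortest, every nonzero $w\in\Lambda'$ is at $|\cdot|_n$-distance at least $\mu/2$ from $\RR\ee$.

Let $L_0$ be a large constant. If $L\le L_0$, the norms $|\cdot|_{n'}$ and $|\cdot|_n$ are comparable, and the claim follows. Now let $L>L_0$. By Lemma \ref{Lline}(i), $\nabla G(n+t\ee)\cdot\ee\ll1\le|\ee|$. Therefore $|\zz'|_{n'}\ll\mu$, and the $|\cdot|_{n'}$-distance from $w\in\Lambda'$ to $\RR\ee$ is $\gg|w|_{n+t\ee}$. So it suffices to discard those $t$ for which
\begin{equation}\label{bad}
|w|_{n+t\ee}<\epsilon_1\mu\quad\text{for some primitive }w\in\Lambda',
\end{equation}
where $\epsilon_1\le1/8$ is a small constant.

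{\em Step 3: few points are discarded.} Let $w$ satisfy (\ref{bad}) for some $|t|\le1$, and put $h_w(t)=\nabla G(n+t\ee)\cdot w$. Then $|w|<\epsilon_1\mu$ and $|h_w(0)|>\mu/4$. We show that
\begin{equation}\label{slope}
|h_w'(t)|=\big|G''(n+t\ee)[\ee,w]\big|\asymp L|w|\qquad(|t|\le1).
\end{equation}
The upper bound is clear. Since $|h_w|$ drops below $\mu/8$ somewhere, it implies $|h_w(0)|\ll L|w|$. Thus the orthonormal vectors $\hat\ee=\ee/L$ and $\hat w=w/|w|$ lie within $O(N^{-1/3})$ of $\HH\cap\nabla G(n)^\perp$. Also $G''(n)[\hat\ee,\hat\ee]\ll L^{-2}$. So (\ref{curv}) gives $|G''(n)[\hat\ee,\hat w]|\gg1$ if $L_0$ is large. Along the segment $G''$ varies by $O(L/N)$, and (\ref{slope}) follows.

Let $I_w\subset I_w'$ be the subintervals of $[-1,1]$ on which $|h_w|<\epsilon_1\mu$ and $|h_w|<\mu/4$, respectively. As $I_w\ne\emptyset$ and $0\notin I_w'$, (\ref{slope}) gives
\[
|I_w'|\gg\frac\mu{L|w|}\ge\frac1{\epsilon_1L},\qquad|I_w|\ll\epsilon_1|I_w'| .
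\]
Suppose that $I_w'$ and $I_{\tilde w}'$ share a point $t$, with $\tilde w\ne\pm w$. Then $w,\tilde w,\zz$ have $|\cdot|_{n+t\ee}$-length $O(\mu)$, so their determinant is $O(\mu^3/N)$. It is also a nonzero multiple of $1/n_1$. This is impossible, because $\mu\le1/R$.

So the intervals $I_w'$ are disjoint. There are therefore $O(\epsilon_1L)$ intervals $I_w$, of total length $O(\epsilon_1)$. By (\ref{prim}) and (\ref{Lgam}), they account for $O(\epsilon_1/\gamma)$ of the points (\ref{pts}). Taking $\epsilon_1$ small, and then $c_2$ small, proves the claim of Step 2.

{\em Step 4: counting.} Fix $\Pi$. Each crowded solution $n$ assigned to $\Pi$ gives a segment $\{(n+t\ee)/n_1:|t|\le1\}$ of the line $\Pi\cap\{u_1=1\}$. Choose disjoint segments among these whose threefold dilates cover all of them.

A solution lying over the dilate of a chosen segment has the form $s(n+t\ee)$ with $s\asymp1$, $|t|\le3$ and $G(n+t\ee)\ll\delta$. By Lemma \ref{Lline}(i) with $v=3\ee$, and by (\ref{prim}), the number of such solutions is
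\[
\ll1+\delta^{1/3}/\gamma\ll(R^{-1}+\delta^{1/3})/\gamma .
\]
Over the segment itself lie $\gg1/\gamma$ points at which $\Pi$ is isolated. So the number of crowded solutions is $O(R^{-1}+\delta^{1/3})$ times the number of pairs $(\Pi,n')$ with $\Pi$ isolated at $n'$. By Step 2 and (\ref{near}), there are $O(N^{2+\epsilon})$ such pairs.
\end{proof}

\subsection{Proof of Proposition \ref{P2}}
Let $n$ be a solution which is not crowded, and let $n'$ be a solution with $|\xi(n')-\xi(n)|\le2/N$. The projection $v=n'-(n_1'/n_1)n\in\Lambda_n$ satisfies $|v|\ll1$. Taylor's formula for $G$ then gives $|v|_n\ll1$. There are $O(R^3)$ such $v$, and each comes from $O(1)$ points $n'$.

So the discs of Lemma \ref{Lrare} that belong to uncrowded solutions have overlap $O(R^3)$. The number of these solutions is therefore $O(R^3\delta^\alpha N^2)=O(\delta^{\alpha/4}N^2)$. Since $\delta$ is a negative power of $N$, this and Lemma \ref{Lcrowd} give $O(N^{2-c})$ solutions in all.\qed

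\subsection{Proof of Proposition \ref{P4}}
Fix $B>10$ and let $I=[B,B+1]$, $\eta=N^{-B}$. Let $\sigma_i=1$ for $i\le4$ and $\sigma_i=-1$ for $5\le i\le8$. For a nontrivial integer point $n\in[N,AN]^8$ put
\[
h_n(\beta)=\sum_{i=1}^8\sigma_i(n_i/N)^\beta .
\]
If $\beta\in I$, then (\ref{Ps}) implies $|h_n(\beta)|\le\eta$. We use three facts.

(a) For $1\le k\le3$ and $\lambda>0$, the subset of $I$ on which $|h_n|\le\eta$ and $|h_n^{(k)}|\ge\lambda$ has measure $O((\eta/\lambda)^{1/k})$. Indeed, real exponential sums with a bounded number of terms have a bounded number of zeros, unless they vanish identically. So the second condition defines $O(1)$ intervals, and van der Corput's sublevel estimate applies on each.

(b) $\max_{0\le k\le3}|h_n^{(k)}(\beta)|\gg N^{-4}$ on $I$. To see this, let $D(t)=\sum_i\sigma_i\mathbf 1_{t<n_i/N}$, so that $h_n^{(k)}(\beta)=\int D(t)(t^\beta\log^kt)'\,dt$. The function $D$ is integer-valued and compactly supported, with total variation at most $8$. It therefore changes sign at most three times. Choose a monic polynomial $p$ of degree at most $3$, with bounded roots, such that $D(t)p(\log t)$ has constant sign. Since $|D|\ge1$ on some interval of length $1/N$, we have $|\int D(t)t^{\beta-1}p(\log t)\,dt|\gg N^{-4}$. This integral is a combination of $h_n,\dots,h_n'''$ with bounded coefficients.

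(c) For $k=2,3$, there are $O(N^{9-k})$ points $n$ such that $|h_n|,\dots,|h_n^{(k-1)}|\le1/N$ at some $\beta\in I$. To see this, move $\beta$ to a grid of spacing $1/N$, which replaces the bounds by $C/N$. For fixed $\beta$ let $\Gamma(t)=t^\beta(1,\log t,\log^2t)$. Under Lebesgue measure on $[1,2A]^8$, the vector $\sum\sigma_i\Gamma(t_i)$ has a bounded, compactly supported density, because its Fourier transform is integrable by Drury's theorem (A4). The bound is uniform in $\beta\in I$: the substitution $v=t^\beta$ reduces $\Gamma$ to the fixed curve $v(1,\log v,\log^2v)$, whose torsion does not vanish. So the first $k$ coordinates of this vector are $O(1/N)$ on a set of volume $O(N^{-k})$. Attaching a cube of side $1/N$ to each $n/N$, we get $O(N^{8-k})$ points for each of the $O(N)$ values of $\beta$.

Now split the set $\{|h_n|\le\eta\}$ into three parts: where $|h_n'|>1/N$; where $|h_n'|\le1/N<|h_n''|$; and where both derivatives are at most $1/N$ in modulus. By (a), (b) and (c),
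\[
\sum_n\big|\{\beta\in I:|h_n(\beta)|\le\eta\}\big|\ll N^8(N\eta)+N^7(N\eta)^{1/2}+N^6(N^4\eta)^{1/3}\ll N^{4-2c}
\]
for some $c>0$, because $B>10$. So the set of $\beta\in I$ with more than $N^{4-c}$ nontrivial solutions has measure $O(N^{-c})$. Apply the Borel--Cantelli lemma along $N=2^j$, for all integers $A\ge2$ and rational $B>10$. Any $[N,AN]$ lies in an interval $[2^j,2A\cdot2^j]$, so the proposition follows.\qed

\section{Appendix}\label{App}

\subsection{Results quoted from the literature}

\noindent{\bf (A1)} (Cartan's estimate; \cite[Lecture 11]{Le}.) Let $\Phi$ be analytic with $|\Phi|\le M$ in $|\zeta|\le2eR$, let $|\Phi(0)|=1$, and let $0<\eta<1/2$. Then $\log|\Phi|\ge-C\log(1/\eta)\log M$ in $|\zeta|\le R$, outside discs whose radii have sum at most $\eta R$. The constant $C$ is absolute.

\smallskip\noindent{\bf (A2)} (Robert and Sargos \cite[Theorem 2]{RS}.) Let $\beta\ne0,1$ be real and $\Delta>0$. There are $O(N^\epsilon(N^2+\Delta N^4))$ integer points $n\in(N,2N]^4$ with $|n_1^\beta+n_2^\beta-n_3^\beta-n_4^\beta|\le\Delta N^\beta$.

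The same bound holds in $[cN,CN]^4$. Indeed, by the usual Fej\'er kernel argument, the count is comparable to the mean of $|\sum e^{iyk^\beta}|^4$ over $|y|\le1/(\Delta N^\beta)$, and Minkowski's inequality applies to dyadic blocks.

\smallskip\noindent{\bf (A3)} (Kleinbock and Margulis \cite[Proposition 3.4 and Theorem 5.2]{KM}.) Let $\mathcal F$ be a finite-dimensional space of real analytic functions on a connected open set $\Omega\subset\RR^2$, and let $k\ge1$. Each point of $\Omega$ is the center of a ball $\mathcal B$ for which there are $C,\alpha_0>0$ with the following property. Let $\mathbf h:\Omega\to GL_k(\RR)$ have all its minors in $\mathcal F$, and let $0<\rho\le1/k$. Suppose that $\sup_{\mathcal B}\|\mathbf h(\xi)w\|\ge\rho$ for every nonzero $w=w_1\wedge\dots\wedge w_r$ with $w_i\in\ZZ^k$. Then for $0<\epsilon\le\rho$, the set of $\xi\in\mathcal B$ for which $\mathbf h(\xi)\ZZ^k$ has a nonzero vector shorter than $\epsilon$ has measure at most $C(\epsilon/\rho)^{\alpha_0}$.

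\smallskip\noindent{\bf (A4)} (Drury \cite{Dr}.) Let $\Gamma$ be a smooth compact arc in $\RR^3$ with $\det(\Gamma',\Gamma'',\Gamma''')\ne0$. For $p>7$, the function $\xi\mapsto\int a(t)e^{i\xi\cdot\Gamma(t)}dt$ has $L^p(\RR^3)$ norm $O(\|a\|_\infty)$. We use $p=8$.

\smallskip\noindent{\bf (A5)} (Salberger and Wooley \cite{SW}.) Let $s\ge2$, and let $n\ge(2s-1)^{4s}$ be an integer. Then $m_1^n+\dots+m_s^n=m_{s+1}^n+\dots+m_{2s}^n$ has $O(N^{s-c})$ nontrivial integer solutions in $[1,N]^{2s}$, for some $c>0$.

\smallskip\noindent{\bf (A6)} (A case of the theorem of Duffin and Schaeffer \cite{DS}.) For almost every $\theta$ there are infinitely many reduced fractions $p/Q$ with $Q\equiv2\pmod4$ and $|\theta-p/Q|<1/(Q^2\log Q\,\log\log Q)$.

\subsection{Primitive points in the plane}

\noindent{\bf (A7)} Consider a plane lattice of covolume $\gamma$, and a convex set $\mathcal K$ of area $a$ containing the origin. Then $\mathcal K$ contains $O(1+a/\gamma)$ primitive points. If $\mathcal K$ is symmetric and contains two independent lattice vectors, then $2\mathcal K$ contains $\gg a/\gamma$ primitive points.

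For the first statement, order the primitive points of each quadrant by angle. Consecutive ones span with the origin non-overlapping triangles in $\mathcal K$, each of area at least $\gamma/2$.

For the second, let $b_1,b_2$ be a basis realizing the successive minima $\lambda_1\le\lambda_2\le1$ of $\mathcal K$. The points $k_1b_1+k_2b_2$ with $1\le k_i\le1/\lambda_i$ lie in $2\mathcal K$. At least half of them are primitive, since the sum of $p^{-2}$ over the primes is less than $1/2$. Finally, $1/(\lambda_1\lambda_2)\ge a/(4\gamma)$ by Minkowski's second theorem.

\end{document}
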